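\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Cdot{{\mskip2mu{\cdot}\mskip2mu}}

\begin{document}

\title[Stein--Weiss inequality for Dunkl transform]
{A short proof of the Stein--Weiss inequality\\ for Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gorbachev, Ivanov and Tikhonov proved power-weighted $(L^p,L^q)$ and weak
$(L^1,L^q)$ inequalities for the Dunkl--Riesz potential and found the sharp
constant for $q=p$. We give short proofs of these results in the full range of
parameters. The sharp constant comes from the semigroup law for the heat kernel
and Schur's test. The other inequalities come from one pointwise estimate of the
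heat semigroup, by dilation and interpolation. Neither Hardy's inequalities nor
the non-weighted Hardy--Littlewood--Sobolev theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

We write $\langle x,y\rangle$ and $|x|$ for the scalar product and the norm in
$\R^d$, $\mathcal{S}(\R^d)$ for the Schwartz space, and $p'$ for the exponent
conjugate to $p$. The constants implied by $\lesssim$ may depend on the exponents
and on the underlying measure, but not on functions or variables.

The classical Riesz potential $I_\alpha=(-\Delta)^{-\alpha/2}$, $0<\alpha<d$,
satisfies inequalities of the form
\[
\bigl\||x|^{-\gamma}I_\alpha f\bigr\|_{L^q(dx)}\lesssim
\bigl\||x|^{\beta}f\bigr\|_{L^p(dx)}.
\]
They are due to G.H.~Hardy and J.E.~Littlewood \cite{HarLit28} on the line,
to S.~Sobolev \cite{Sob38} in higher dimensions without weights, and to
E.M.~Stein and G.~Weiss \cite{SteWei58} in general. For $q=p$ the best constant
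was computed by I.W.~Herbst \cite{Her77} ($\beta=0$), S.~Samko \cite{Sam05} and
W.~Beckner \cite{Bec08}. This note is concerned with the Dunkl versions of these
results.

We recall the setting; see \cite{Ros02} for the facts in this paragraph. Fix a
root system $R\subset\R^d\setminus\{0\}$, a positive subsystem $R_+$, and a
multiplicity function $k\colon R\to[0,\infty)$ invariant under the reflection
group of $R$. The Dunkl measure and its homogeneous dimension are
\[
d\mu_k(x)=c_k\prod_{a\in R_+}|\langle a,x\rangle|^{2k(a)}\,dx,\qquad
d_k=d+2\sum_{a\in R_+}k(a),
\]
where $c_k$ is chosen so that $\int_{\R^d}e^{-|x|^2/2}\,d\mu_k(x)=1$. From now on
$L^p=L^p(\R^d,d\mu_k)$, with the norm $\|\Cdot\|_p$. The Dunkl kernel $E_k(x,y)$,
which equals $e^{\langle x,y\rangle}$ for $k\equiv0$, is symmetric and satisfies
$E_k(\lambda x,y)=E_k(x,\lambda y)$, $\lambda\in\mathbb{C}$. By a theorem of
M.~R\"osler \cite{Ros99},
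\begin{equation}\label{eq-ros}
E_k(x,y)=\int_{\R^d}e^{\langle\xi,y\rangle}\,d\mu_x^k(\xi),\qquad
x\in\R^d,\ y\in\mathbb{C}^d,
\end{equation}
where $\mu_x^k$ is a probability measure carried by $\{|\xi|\le|x|\}$. Put
$e_k(x,y)=E_k(x,iy)$. The Dunkl transform $\mathcal{F}_k$ preserves
$\mathcal{S}(\R^d)$, and on this space
\[
\mathcal{F}_kf(z)=\int_{\R^d}f(y)e_k(-y,z)\,d\mu_k(y),\qquad
f(y)=\int_{\R^d}\mathcal{F}_kf(z)e_k(y,z)\,d\mu_k(z).
\]
The generalized translation of $f\in\mathcal{S}(\R^d)$ is
\begin{equation}\label{eq-tau}
\tau^yf(x)=\int_{\R^d}e_k(y,z)e_k(x,z)\mathcal{F}_kf(z)\,d\mu_k(z).
\end{equation}

For $0<\alpha<d_k$, the Dunkl--Riesz potential of S.~Thangavelu and Y.~Xu
\cite{ThaXu07} is
\begin{equation}\label{eq-def}
I_\alpha^kf(x)=\frac1{\gamma_\alpha^k}\int_{\R^d}\tau^{-y}f(x)|y|^{\alpha-d_k}\,d\mu_k(y),
\qquad
\gamma_\alpha^k=\frac{2^{\alpha-d_k/2}\,\Gamma(\frac\alpha2)}{\Gamma(\frac{d_k-\alpha}2)}.
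\end{equation}
Denote by $\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)$ the least constant in the inequality
\[
\bigl\||x|^{-\gamma}I_\alpha^kf\bigr\|_q\le
\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)\,\bigl\||x|^\beta f\bigr\|_p,\qquad
f\in\mathcal{S}(\R^d).
\]
We give new proofs of the two main theorems of D.V.~Gorbachev, V.I.~Ivanov and
S.Yu.~Tikhonov \cite[Theorems 1.3 and 1.4]{GIT}.

\begin{theorem}\label{thm1}
Suppose that $1<p<\infty$, $\gamma<\frac{d_k}p$, $\beta<\frac{d_k}{p'}$, and
$\alpha=\gamma+\beta>0$. Then
\begin{equation}\label{eq-const}
\mathbf{c}_k(\alpha,\beta,\gamma,p,p,d)=2^{-\alpha}\,
\frac{\Gamma(\frac12(\frac{d_k}p-\gamma))\,\Gamma(\frac12(\frac{d_k}{p'}-\beta))}
{\Gamma(\frac12(\frac{d_k}{p'}+\gamma))\,\Gamma(\frac12(\frac{d_k}p+\beta))}.
\end{equation}
\end{theorem}

This is the Euclidean constant with $d_k$ in place of $d$.

\begin{theorem}\label{thm2}
Suppose that $1\le p\le q<\infty$, $0<\alpha<d_k$, and
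\[
\gamma<\frac{d_k}q,\qquad \gamma+\beta\ge0,\qquad
\alpha-\gamma-\beta=\frac{d_k}p-\frac{d_k}q.
\]

\textup{(a)} For $p>1$ and $\beta<\frac{d_k}{p'}$, the constant
$\mathbf{c}_k(\alpha,\beta,\gamma,p,q,d)$ is finite.

\smallskip
\textup{(b)} For $p=1<q$ and $\beta\le0$, all $f\in\mathcal{S}(\R^d)$ and
$\lambda>0$ satisfy
\[
\mu_k\bigl\{x\colon|x|^{-\gamma}|I_\alpha^kf(x)|>\lambda\bigr\}\lesssim
\lambda^{-q}\bigl\||x|^\beta f\bigr\|_1^q.
\]
\end{theorem}

The case $\gamma=\beta=0$ of Theorem~\ref{thm2} goes back to \cite{ThaXu07} for
the group $\mathbb{Z}_2^d$ and to S.~Hassani, S.~Mustapha and M.~Sifi
\cite{HasMusSif09} for all groups. C.~Abdelkefi and M.~Rachdi \cite{AbdRac15}
treated $q=p$ with $\gamma,\beta>0$. For later developments see
\cite{GorIva19,Iva21}.

In \cite{GIT}, Theorem~\ref{thm1} is obtained by averaging the kernel over spheres
with the Funk--Hecke and Gegenbauer formulas, passing to a Mellin convolution, and
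summing a hypergeometric series. Theorem~\ref{thm2} is proved there by the method
of \cite{SteWei58}, which is also followed in the recent Euclidean paper
\cite{SunWan}. One cuts $\R^d\times\R^d$ into three regions, treats two of them by
Hardy's inequalities, and applies the non-weighted theorem on the third.

The proofs below need none of these steps, and no maximal theorem. The constant
\eqref{eq-const} results from one beta integral, and its sharpness from a
supermultiplicative test function. Both parts of Theorem~\ref{thm2}, including the
non-weighted case, result from one weak type estimate. The main observation is
that, by homogeneity, this estimate need only be proved at one level, and then the
unit ball can be discarded because it has finite measure. Outside the ball a
pointwise bound (Lemma~\ref{lem-weight}) removes both weights at once. Beyond the
facts recalled above, we quote only R\"osler's formula \eqref{eq-heat} for the heat
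kernel and the Marcinkiewicz interpolation theorem.

Several ingredients are well known. The heat kernel representation of $I_\alpha^k$
appears in \cite{AbdRac15,GalRejSif18,GIT}. Lemma~\ref{lem-kernel}\,(3) is a case of
the composition formula of M.~Riesz \cite{Rie49}, transferred to the Dunkl setting;
time integrals of heat kernels are used in a similar way in \cite{BogDydKim16}.
Schur's test with power functions is a standard route to Herbst's inequality; cf.\
\cite{KovPerSem81,MorVan12}. Splitting the time integral to get a weak type bound,
and then interpolating, is the usual semigroup proof of the non-weighted inequality;
see N.Th.~Varopoulos \cite{Var85}, and P.~Auscher and K.~Baadi \cite{AusBaa} for
degenerate Laplacians. Euclidean heat estimates with power weights are used by
P.~De~N\'apoli, I.~Drelichman and A.~Salort \cite{DenDreSal}, who take the
Stein--Weiss inequality as an input and refine it.

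Section~2 contains two lemmas on the heat kernel. Theorems~\ref{thm1} and
\ref{thm2} are proved in Sections~3 and~4, independently of each other.

\section{Notation and auxiliary results}

Integrals without limits are taken over $\R^d$. In polar coordinates $x=rx'$, the
measure $d\mu_k$ is a constant multiple of $r^{d_k-1}\,dr\,d\sigma_k(x')$, where
$\sigma_k$ is a probability measure on the sphere $\mathbb{S}^{d-1}$. We apply
Tonelli's theorem to nonnegative integrands without comment.

\subsection{The heat kernel}
For $t>0$ put $H_tf(x)=\int h_t(x,y)f(y)\,d\mu_k(y)$, where
\begin{equation}\label{eq-heat}
\begin{aligned}
h_t(x,y)&=\int e^{-t|z|^2}e_k(x,z)e_k(-y,z)\,d\mu_k(z)\\
&=(2t)^{-d_k/2}e^{-(|x|^2+|y|^2)/(4t)}E_k\Bigl(x,\frac y{2t}\Bigr);
\end{aligned}
\end{equation}
the second equality is from \cite[Section~4]{Ros98}. Thus $h_t$ is symmetric and
\begin{equation}\label{eq-hscale}
h_{r^2t}(rx,ry)=r^{-d_k}h_t(x,y),\qquad r>0.
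\end{equation}
By \eqref{eq-ros}, $h_t(x,y)=(2t)^{-d_k/2}\int e^{-Q/(4t)}\,d\mu_x^k(\xi)$ with
\[
Q=|x|^2+|y|^2-2\langle\xi,y\rangle\ge(|x|-|y|)^2.
\]
Consequently,
\begin{equation}\label{eq-bounds}
0<h_t(x,y)\le(2t)^{-d_k/2},\qquad
h_1(x,y)\le2^{d_k/2}e^{-(|x|-|y|)^2/8}\,h_2(x,y).
\end{equation}

Formula \eqref{eq-ros} also shows that $e_k(x,\Cdot)$ and each of its derivatives
are bounded. So $h_t(x,\Cdot)$ is the Dunkl transform of the Schwartz function
$e^{-t|\Cdot|^2}e_k(x,\Cdot)$, and inversion gives
\begin{equation}\label{eq-eigen}
\int h_t(x,y)e_k(y,z)\,d\mu_k(y)=e^{-t|z|^2}e_k(x,z).
\end{equation}
Taking $z=0$, or integrating against $e^{-s|z|^2}\,d\mu_k(z)$, we get the familiar
identities
\begin{equation}\label{eq-markov}
\int h_t(x,y)\,d\mu_k(y)=1,\qquad
\int h_t(x,y)h_s(y,0)\,d\mu_k(y)=h_{t+s}(x,0).
\end{equation}

\subsection{The kernel of the potential}
For $0<\alpha<d_k$ define the symmetric kernel
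\[
\Phi_\alpha(x,y)=\frac1{\Gamma(\frac\alpha2)}\int_0^\infty t^{\alpha/2-1}h_t(x,y)\,dt
\in(0,\infty].
\]

\begin{lemma}\label{lem-kernel}
Let $x\ne0$.

\textup{(1)} We have $\Phi_\alpha(x,0)=|x|^{\alpha-d_k}/\gamma_\alpha^k$.

\textup{(2)} If $f\in\mathcal{S}(\R^d)$, then
$I_\alpha^kf(x)=\int\Phi_\alpha(x,y)f(y)\,d\mu_k(y)$.

\textup{(3)} If $\alpha<a<d_k$, then
\[
\int\Phi_\alpha(x,y)|y|^{-a}\,d\mu_k(y)=C(a)|x|^{\alpha-a},\qquad
C(a)=2^{-\alpha}\frac{\Gamma(\frac{a-\alpha}2)\Gamma(\frac{d_k-a}2)}
{\Gamma(\frac{d_k+\alpha-a}2)\Gamma(\frac a2)}.
\]
\end{lemma}

\begin{proof}
(1) Since $h_t(x,0)=(2t)^{-d_k/2}e^{-|x|^2/(4t)}$, the substitution $s=|x|^2/(4t)$
reduces this to Euler's gamma integral.

(2) Insert \eqref{eq-tau} on the left below and the inversion formula on the right.
By \eqref{eq-eigen},
\[
\int\tau^{-y}f(x)h_t(y,0)\,d\mu_k(y)
=\int e^{-t|z|^2}e_k(x,z)\mathcal{F}_kf(z)\,d\mu_k(z)=H_tf(x).
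\]
Now integrate against $t^{\alpha/2-1}\,dt/\Gamma(\frac\alpha2)$ and use (1) and
\eqref{eq-def}. Fubini's theorem applies on both sides: $f$ and
$y\mapsto\tau^{-y}f(x)$ are Schwartz functions, and for each such function
$\varphi$ we have $H_t|\varphi|=O(\min(1,t^{-d_k/2}))$ by \eqref{eq-bounds} and
\eqref{eq-markov}.

(3) Let $b=d_k-a$, so that $b>0$ and $\alpha+b<d_k$. By \eqref{eq-markov} and the
beta integral,
\begin{align*}
\int\Phi_\alpha(x,y)\Phi_b(y,0)\,d\mu_k(y)
&=\int_0^\infty\!\!\int_0^\infty
\frac{t^{\alpha/2-1}s^{b/2-1}}{\Gamma(\frac\alpha2)\Gamma(\frac b2)}\,
h_{t+s}(x,0)\,ds\,dt\\
&=\Phi_{\alpha+b}(x,0).
\end{align*}
In view of (1), this is the claim, because $\gamma_b^k/\gamma_{\alpha+b}^k=C(a)$.
\end{proof}

We shall work with the operator
\[
Ag(x)=\int K(x,y)g(y)\,d\mu_k(y),\qquad
K(x,y)=|x|^{-\gamma}\Phi_\alpha(x,y)|y|^{-\beta}.
\]
It is defined for all measurable $g\ge0$, and wherever $A|g|<\infty$ for complex
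$g$. By Lemma~\ref{lem-kernel}\,(2) and \eqref{eq-hscale},
\begin{gather}
|x|^{-\gamma}I_\alpha^kf(x)=A(|\Cdot|^\beta f)(x),\qquad f\in\mathcal{S}(\R^d),
\label{eq-A}\\
Ag(rx)=r^{\alpha-\gamma-\beta}A\bigl(g(r\,\Cdot)\bigr)(x),\qquad r>0.
\label{eq-Ascale}
\end{gather}

\subsection{A pointwise estimate}
The next lemma takes a power weight out of the heat semigroup.

\begin{lemma}\label{lem-weight}
Let $1<p<\infty$ and $\beta<\frac{d_k}{p'}$, or let $p=1$ and $\beta\le0$. Then, for
all measurable $g\ge0$, $r>0$, and $x\in\R^d$,
\[
H_{r^2}(|\Cdot|^{-\beta}g)(x)\lesssim
(r+|x|)^{-\beta}\bigl(H_{2r^2}(g^p)(x)\bigr)^{1/p}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-hscale} we may take $r=1$. With $\delta=\bigl||x|-|y|\bigr|$, we have
\[
\Bigl(\frac{1+|x|}{1+|y|}\Bigr)^\beta\le(1+\delta)^{|\beta|}\lesssim e^{\delta^2/8}.
\]
Put $w(y)=(1+|y|^{-1})^\beta$. The second estimate in \eqref{eq-bounds} now yields
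\[
(1+|x|)^\beta H_1(|\Cdot|^{-\beta}g)(x)\lesssim\int w(y)g(y)h_2(x,y)\,d\mu_k(y).
\]
By H\"older's inequality for the probability measure $h_2(x,y)\,d\mu_k(y)$, it
remains to bound the $L^{p'}$-norm of $w$ with respect to this measure, uniformly in
$x$. If $\beta\le0$, then $w\le1$. Otherwise $0<\beta p'<d_k$, and since $h_2\le1$,
\[
\int w(y)^{p'}h_2(x,y)\,d\mu_k(y)\lesssim
1+\int_{|y|\le1}|y|^{-\beta p'}\,d\mu_k(y)<\infty.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Let $c$ be the right-hand side of \eqref{eq-const}. We show that $A$ is bounded on
$L^p$ with norm $c$. This suffices by \eqref{eq-A}, since the functions
$|\Cdot|^\beta f$, $f\in\mathcal{S}(\R^d)$, include the dense subspace
$C_c^\infty(\R^d\setminus\{0\})$ of $L^p$.

\smallskip
\textbf{Upper bound.}
The numbers $a=\frac{d_k}p+\beta$ and $a=\frac{d_k}{p'}+\gamma$ lie in
$(\alpha,d_k)$, and $C(a)=c$ for both. Hence Lemma~\ref{lem-kernel}\,(3) gives, for
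$x,y\ne0$,
\begin{align}
\int K(x,y)|y|^{-d_k/p}\,d\mu_k(y)&=c\,|x|^{-d_k/p},\label{eq-s1}\\
\int K(x,y)|x|^{-d_k/p'}\,d\mu_k(x)&=c\,|y|^{-d_k/p'}.\label{eq-s2}
\end{align}
For $g\ge0$, H\"older's inequality and \eqref{eq-s1} imply
\[
Ag(x)^p\le c^{p-1}|x|^{-d_k/p'}\int K(x,y)|y|^{d_k/p'}g(y)^p\,d\mu_k(y).
\]
Integrating in $x$ and using \eqref{eq-s2}, we get $\|Ag\|_p\le c\|g\|_p$.

\smallskip
\textbf{Lower bound.}
For $\varepsilon>0$ put
\[
\varphi_\varepsilon(r)=r^{-d_k/p}e^{-\varepsilon|\ln r|},\qquad
g_\varepsilon(x)=\varphi_\varepsilon(|x|).
\]
Then $g_\varepsilon\in L^p$ and
$g_\varepsilon(ry)\ge\varphi_\varepsilon(r)g_\varepsilon(y)$. As
$\alpha=\gamma+\beta$, it follows from \eqref{eq-Ascale} that
$Ag_\varepsilon(rx')\ge\varphi_\varepsilon(r)Ag_\varepsilon(x')$. Passing to polar
coordinates, we find
\[
\|Ag_\varepsilon\|_p^p\ge\|g_\varepsilon\|_p^p
\int_{\mathbb{S}^{d-1}}Ag_\varepsilon(x')^p\,d\sigma_k(x').
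\]
As $\varepsilon\downarrow0$, we have $g_\varepsilon(y)\uparrow|y|^{-d_k/p}$. By
monotone convergence and \eqref{eq-s1}, the last integral tends to $c^p$.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm2}}

We first prove that, under the hypotheses of either part,
\begin{equation}\label{eq-weak}
\mu_k\{Ag>\lambda\}\lesssim\lambda^{-q}\|g\|_p^q,\qquad 0\le g\in L^p,\quad\lambda>0.
\end{equation}

Assume that $\|g\|_p=1$ and put $u_r=(H_{2r^2}(g^p))^{1/p}$. By \eqref{eq-markov},
the symmetry of $h_t$, and \eqref{eq-bounds},
\[
\|u_r\|_p=1,\qquad u_r\le r^{-d_k/p}.
\]
Substituting $t=r^2$ in the definition of $\Phi_\alpha$ and applying
Lemma~\ref{lem-weight}, we obtain
\[
Ag(x)\lesssim\int_0^\infty r^{\alpha-1}|x|^{-\gamma}(r+|x|)^{-\beta}u_r(x)\,dr.
\]
Let $|x|\ge1$ and $m=\max(\gamma,0)$. Since $\gamma+\beta\ge0$,
\[
|x|^{-\gamma}(r+|x|)^{-\beta}
=\Bigl(1+\frac r{|x|}\Bigr)^{\gamma}(r+|x|)^{-\gamma-\beta}\le(1+r)^{m-\gamma-\beta}.
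\]
For $r\ge1$ we also use $u_r\le r^{-d_k/p}$ and
$\alpha-\gamma-\beta-\frac{d_k}p=-\frac{d_k}q$. This gives
\[
Ag(x)\lesssim\int_0^1r^{\alpha-1}u_r(x)\,dr+\int_1^\infty r^{m-d_k/q-1}\,dr.
\]
The second integral converges because $m<\frac{d_k}q$. Call the first one $U(x)$; by
Minkowski's inequality, $\|U\|_p\le1/\alpha$. Thus $Ag\le M(U+1)$ for $|x|\ge1$, with
$M$ independent of $g$, and Chebyshev's inequality gives
\begin{equation}\label{eq-level}
\mu_k\{Ag>2M\}\le\mu_k\{|x|<1\}+\mu_k\{U>1\}\lesssim1.
\end{equation}

Given $\lambda>0$, choose $\rho$ with $\lambda\rho^{d_k/q}=2M$. The function
$\tilde g(x)=\rho^{d_k/p}g(\rho x)$ has norm one in $L^p$, and
$A\tilde g(x)=\rho^{d_k/q}Ag(\rho x)$ by \eqref{eq-Ascale}. Applying \eqref{eq-level}
to $\tilde g$, we get
\[
\mu_k\{Ag>\lambda\}=\rho^{d_k}\mu_k\{A\tilde g>2M\}\lesssim\rho^{d_k}=(2M/\lambda)^q,
\]
which is \eqref{eq-weak}.

\smallskip
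\textbf{Part (a).}
We use the Marcinkiewicz theorem in the following form \cite[Theorem~6.28]{Fol99}.
Let $1\le p_\pm\le q_\pm<\infty$ and $q_+\ne q_-$. A linear operator on
$L^{p_+}+L^{p_-}$ of weak types $(p_+,q_+)$ and $(p_-,q_-)$ is bounded from $L^p$ to
$L^q$, where $(\frac1p,\frac1q)$ is the midpoint of the two points
$(\frac1{p_\pm},\frac1{q_\pm})$.

Keep $\alpha,\beta,\gamma$, and hence $A$, fixed, and set
\[
\frac1{p_\pm}=\frac1p\pm\varepsilon,\qquad\frac1{q_\pm}=\frac1q\pm\varepsilon.
\]
The difference $\frac1p-\frac1q$ is unchanged, and the strict inequalities $p>1$,
$q<\infty$, $\beta<\frac{d_k}{p'}$, $\gamma<\frac{d_k}q$ persist for small
$\varepsilon>0$. So \eqref{eq-weak} holds for both pairs $(p_\pm,q_\pm)$. In
particular, for $g\in L^{p_+}+L^{p_-}$ the integral $Ag$ converges absolutely almost
everywhere. Since $|Ag|\le A|g|$, the operator $A$ has both weak types. Therefore it
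is bounded from $L^p$ to $L^q$, and \eqref{eq-A} gives the claim.

\smallskip
\textbf{Part (b).}
By \eqref{eq-A}, this follows from \eqref{eq-weak} with $p=1$ and
$g=|\Cdot|^\beta|f|$.
\hfill$\Box$

\end{document}
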